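# The simplest chaotic system with only one stable equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** How simple can a three-dimensional quadratic system be if it is chaotic while its only equilibrium is linearly stable? The example of Wang and Chen has six terms, two of them nonlinear, and the evidence for its chaos is computational. We give a six-term system with a single nonlinear term,
$$\dot x=c-y-qz,\qquad \dot y=z,\qquad \dot z=xy-z,$$
and prove without computer assistance that it is chaotic. For $1<q\le 11/10$ and all small $c>0$, its only equilibrium is a stable node-focus and it has a Smale horseshoe. For a set of $c$ of positive lower density at zero, it has a hidden strange attractor with a positive Lyapunov exponent and a basin of positive volume. We also prove that no quadratic system with at most five terms and a unique, linearly stable equilibrium is chaotic. Both counts, six terms and one nonlinearity, are therefore optimal.

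## I. Introduction

Shilnikov's criterion [1] derives chaos from a homoclinic orbit of a saddle-focus. It does not apply to a system whose only equilibrium is stable. Wang and Chen [2] nevertheless found such a system, by adding a constant to Sprott's case E [3], and gave numerical evidence that it is chaotic. Huan, Li and Yang [4] then located a topological horseshoe in it with computer assistance. Molaie, Jafari, Sprott and Golpayegani [5] found 23 flows with a stable equilibrium by a systematic computer search. The attractors of these systems are called *hidden*, because their basins miss a neighborhood of the equilibrium [6].

These works leave two questions open:

- Can the existence of a strange attractor in such a system be proved?
- How few terms, and how few nonlinear terms, can such a system have?

Terms are the monomials on the right-hand sides, counted as in [3]. Table I places our example among its closest relatives.

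**Table I.** Simple chaotic systems with exactly one equilibrium.

| System | $(\dot x,\dot y,\dot z)$ | Terms | Nonlinear terms | Equilibrium |
|---|---|---|---|---|
| Sprott's minimal flow [7] | $(c-y,\ z,\ xy-z)$ | 5 | 1 | unstable |
| Sprott R [3] | $(0.9-y,\ 0.4+z,\ xy-z)$ | 6 | 1 | unstable |
| Wang–Chen [2], $a>0$ | $(yz+a,\ x^2-y,\ 1-4x)$ | 6 | 2 | stable |
| New system, $q>1$ | $(c-y-qz,\ z,\ xy-z)$ | 6 | 1 | stable |

This paper answers both questions. Theorem 1 establishes horseshoes and strange attractors for the new system. Theorem 2 excludes five terms, in the spirit of the term-counting arguments of Zhang and Heidel [8]. We know of no earlier published computer-free proof of a strange attractor in a three-dimensional quadratic system with only one stable equilibrium. Nor do we know of an earlier example with six terms and one nonlinearity.

## II. The new system

### A. The mechanism behind the new system

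We add one linear term to Sprott's minimal flow:
$$\dot x=c-y-qz,\qquad \dot y=z,\qquad \dot z=xy-z,\qquad c>0. \tag{1}$$
The new term can stabilize the equilibrium, and it keeps the line $y=z=0$ invariant. With $w=x+qy$, the system becomes
$$\dot w=c-y,\qquad \dot y=z,\qquad \dot z=-z+wy-qy^2. \tag{2}$$
Eliminating $y$ and $z$ gives a quadratic jerk equation, a class explored numerically in [5]. It is the invariant line that makes (1) tractable.

The eigenvalues transverse to the line are $-\frac12\pm\sqrt{w+\frac14}$. For small $c$, an orbit near the line drifts slowly through a focus region $w<-\frac14$, a node region, and a saddle region $w>0$. After a delay it leaves the line in a fast pulse, which carries it back to the focus region. The phase of its rotation there determines the next delay, and this folds the return map.

The delay is an entry–exit effect (see [9]). Fowler and McGuinness [10] used a related combination of slow passages and pulses in a formal analysis of the Lorenz equations at high Prandtl number.

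### B. Equilibrium and stability

The only equilibrium of (1) is $P=(0,c,0)$, where
$$J=\begin{pmatrix}0&-1&-q\\0&0&1\\c&0&-1\end{pmatrix},\qquad \det(\zeta I-J)=\zeta^3+\zeta^2+qc\,\zeta+c .$$
By the Routh–Hurwitz criterion, $P$ is linearly stable exactly when $q>1$. For small $c$ it is a node-focus, with eigenvalues
$$-1+O(c),\qquad -\tfrac12(q-1)c\pm i\sqrt c+O(c^{3/2}).$$

### C. Lyapunov exponents

By a *strange attractor* we mean the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent $L_1$. The divergence of (1) is $-1$, so the exponents and the Lyapunov dimension of such a measure satisfy
$$L_1>0,\qquad L_2=0,\qquad L_3=-1-L_1,\qquad D_L=2+\frac{L_1}{1+L_1}\in(2,3).$$
An ergodic SRB measure with no zero exponent transverse to the flow describes the time averages of a set of initial points of positive volume [11]. When $P$ is stable, such an attractor is necessarily hidden.

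**Theorem 1.** *Fix $q\in(1,11/10]$.*

*(a) For every sufficiently small $c>0$, system (1) has a Smale horseshoe. That is, a return map has a hyperbolic invariant set on which it is conjugate to the full shift on two symbols.*

*(b) There is a set $E\subset(0,\infty)$ with*
$$\liminf_{\delta\to0^+}\frac{|E\cap(0,\delta)|}{\delta}>0$$
*such that, for every $c\in E$, system (1) has a hidden strange attractor.*

The proof occupies Subsections D–F.

### D. The degenerate case $c=0$

For $c=0$, the line $y=z=0$ consists of equilibria of (2). Given $w_0>0$, define $\lambda>0$ by $\lambda^2+\lambda=w_0$. The *pulse* $(W,Y,Z)(t)$ is the branch of the unstable manifold of $(w_0,0,0)$ with
$$(W,Y,Z)=(w_0+O(e^{\lambda t}),\ e^{\lambda t}+O(e^{2\lambda t}),\ \lambda e^{\lambda t}+O(e^{2\lambda t})),\qquad t\to-\infty .$$
We use the standard smoothness of the stable and unstable fibers of a normally hyperbolic curve of equilibria [12].

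**Lemma 1.** *Let $q\ge1$ and $0<w_0\le1/q$. The pulse converges as $t\to+\infty$ to a point $(-m,0,0)$. The function $m=m(w_0)$ is smooth, $0<m<w_0$, and*
$$w_0-m<\tfrac{2q}{3}(w_0^2-w_0m+m^2)\le(1+qw_0)(w_0-m), \tag{3}$$
$$\sup|Y|^3\le\tfrac12I^2,\qquad\text{where } I=\int Y^2dt=\frac{w_0^2-m^2}{2q}. \tag{4}$$

*Proof.* Put $G=z+y+w^2/2$. Direct differentiation gives
$$\begin{aligned}
\dot G&=-qy^2, &\qquad \tfrac{d}{dt}\left(\tfrac12y^2-\tfrac16w^3+wG\right)&=-(1+qw)y^2,\\
\tfrac{d}{dt}\left(yz+\tfrac12y^2\right)&=z^2+wy^2-qy^3, & \tfrac{d}{dt}\left(z^2-wy^2+\tfrac{2q}3y^3\right)&=y^3-2z^2 .
\end{aligned}$$

Suppose first that the pulse is bounded. The first identity shows that $I<\infty$. By LaSalle's principle, the pulse converges to a point $(w_\infty,0,0)$. With $K=\int Z^2dt$, the last two identities give
$$\int Y^3dt=2K,\qquad \int WY^2dt=(2q-1)K>0 .$$
The first two give
$$\frac{w_0^2-w_\infty^2}{2}=qI,\qquad \frac{w_0^3-w_\infty^3}{3}=I+q\int WY^2dt>I. \tag{5}$$
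In particular $|w_\infty|<w_0$. If $w_\infty\ge0$, then (5) yields $\int_{w_\infty}^{w_0}w(w-1/q)\,dw>0$, which is impossible. Hence $w_\infty=-m<0$.

At a local maximum of $W$ we have $Y=0$ and $Z\ge0$, so $W^2/2\le G<w_0^2/2$. Thus $W\le w_0$ throughout, and $\int WY^2dt\le w_0I$. Together with (5), this proves (3). Next,
$$\sup Y^4\le IK\le\tfrac12I^2\sup|Y|,$$
which proves (4).

These estimates bound all bounded pulses uniformly. Indeed, $0<G<\frac12$ and $|\dot W|=|Y|\le\frac12$. Integrating $W^2/2=G-Y-\dot Y$ over unit time intervals bounds $W$. Then $Z=G-Y-W^2/2$ is bounded too.

Now consider the connected parameter set $\{q\ge1,\ 0<w_0\le1/q\}$. The subset on which the pulse is bounded is closed, by the uniform bound. It is open, because the half-line $w<0$ is normally attracting. It is nonempty, because for $q=3$ the functions
$$W=\lambda^2-\lambda\tanh\frac{\lambda t}{2},\qquad Y=\frac{\lambda^2}{2}\operatorname{sech}^2\frac{\lambda t}{2}$$
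give the pulse up to a time shift. Hence every pulse in this parameter set is bounded. Smoothness of $m$ follows from that of the fibers. ∎

**Lemma 2.** *If in addition $q\sup|Y|<1/4$, then*
$$0<m'(w_0)<\frac{w_0}{m}\,e^{-q(w_0+m)} .$$

*Proof.* Let $\delta$ denote $\partial/\partial w_0$, and set
$$Q=\delta Z+\delta Y+(W-qY)\,\delta W.$$
The variational equations give $\dot Q=-q(Y\delta Y+Z\delta W)$, and then
$$\ddot Q+\dot Q+qYQ=0 .$$
Moreover $Q(-\infty)=w_0$, $\dot Q(-\infty)=0$ and $Q(+\infty)=mm'$.

The function $p=-\dot Q/Q$ starts from $0$ and satisfies $\dot p=-p+p^2+qY$. By hypothesis, the interval $[-\frac12,\frac12]$ is forward invariant for this equation. So $Q$ never vanishes, and $p$ decays exponentially at both ends because $Y$ does. Since $\int Y\,dt=w_0+m$, integration gives
$$\log\frac{mm'}{w_0}=-\int p\,dt=-q(w_0+m)-\int p^2dt .\qquad∎$$

We next find a pulse for which contraction and expansion along the line balance. The condition is
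$$\int_{-m}^{w_0}\operatorname{Re}\left(-\tfrac12+\sqrt{w+\tfrac14}\right)dw=0.$$
For $m>\frac14$, it reads
$$\tfrac23\left(w_0+\tfrac14\right)^{3/2}=\tfrac12(w_0+m),\qquad\text{that is,}\qquad m=\bar m(\lambda):=\tfrac16+\lambda^2+\tfrac43\lambda^3. \tag{6}$$

**Lemma 3.** *For $1<q\le11/10$, there is $\lambda\in(\frac13,\frac12)$ such that the pulse from $w_0=\lambda^2+\lambda$ satisfies (6). For this pulse, $m>\frac14$ and*
$$0<\gamma:=\frac{m'(w_0)}{2\lambda}<1 .$$

*Proof.* For $\lambda\in[\frac13,\frac12]$ we have $w_0\le\frac34<1/q$, so Lemma 1 applies.

At $\lambda=\frac13$ we have $w_0=\frac{72}{162}$ and $\bar m=\frac{53}{162}$. The function
$$\varphi(s)=w_0-s-\tfrac{2q}3(w_0^2-w_0s+s^2)$$
is decreasing for $s\ge0$, and $\varphi(m)<0$ by (3). On the other hand,
$$162^2\varphi(\bar m)=3078-\tfrac{2q}{3}\cdot4177>0 .$$
Hence $m>\bar m$.

At $\lambda=\frac12$ we have $w_0=\frac34$ and $\bar m=\frac7{12}$. If $m\ge\bar m$, the second inequality in (3) would give $\frac{2q}3\cdot\frac{67}{144}\le\frac16(1+\frac{3q}4)$. This means $q\le\frac9{10}$, which is false. Hence $m<\bar m$.

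By continuity, (6) holds at some intermediate $\lambda$, and there $m>\frac{53}{162}>\frac14$. At this value,
$$w_0-m=\lambda-\tfrac43\lambda^3-\tfrac16\le\tfrac16,\qquad w_0+m\le\tfrac43 .$$
So $qI\le\frac19$, and (4) gives $(q\sup|Y|)^3\le q/162<1/64$. Lemma 2 now yields
$$0<\gamma<\frac{1+\lambda}{2\bar m(\lambda)}\,e^{-(\lambda^2+\lambda+\bar m(\lambda))}.$$
Both factors on the right decrease on $[\frac13,\frac12]$. At $\lambda=\frac13$ their product is $\frac{108}{53}e^{-125/162}$. This is less than $1$, since $e^{125/162}>1+0.77+0.29>\frac{108}{53}$. ∎

From now on this pulse is fixed. Put
$$\Omega=\sqrt{m-\tfrac14},\qquad \kappa=2\Omega\gamma>0.$$
As $t\to+\infty$, the pair $(Y,Z)$ is a nonzero solution of a linear system whose coefficients converge exponentially. Asymptotic integration therefore gives $W=-m+O(e^{-t/2})$ and
$$(Y,Z)=e^{-t/2}\left[\operatorname{Re}\left(Re^{i\Omega t}(1,-\tfrac12+i\Omega)\right)+O(e^{-t/2})\right],\qquad R\in\mathbb C\setminus\{0\}. \tag{7}$$

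### E. The case of small $c>0$: the return map

Write $\mathbf u=(y,z)$. The linearization of (2) along the invariant line is
$$c\,\frac{d\mathbf u}{dw}=\begin{pmatrix}0&1\\w&-1\end{pmatrix}\mathbf u. \tag{8}$$
It has two solutions $\mathbf B(w)$ and $\mathbf A(w)$, whose first components are
$$\sqrt\pi\,c^{-1/6}e^{-(w+m)/2c}\operatorname{Bi}\left(c^{-2/3}(w+\tfrac14)\right)$$
and the same expression with $\operatorname{Ai}$ in place of $\operatorname{Bi}$.

For small $c$, the section
$$\Sigma=\{w=-\tfrac14,\ |y|+|z|<e^{-1/\sqrt c}\}$$
is transverse to the flow. We give it the coordinates $(\beta,\alpha)$ defined by $\mathbf u=\beta\mathbf B(-\frac14)+\alpha\mathbf A(-\frac14)$. For large integers $n$, define $c=c_n(\vartheta)$ by
$$\frac{2\Omega^3}{3c}=2\pi n+\vartheta. \tag{9}$$

**Proposition 4.** *There are constants $k>0$ and $\vartheta_*\in\mathbb R$ with the following property. On each compact subset of $\{(\beta,\alpha,\vartheta):\beta>0\}$, the first return map to $\Sigma$ at $c=c_n(\vartheta)$ is defined for large $n$. As $n\to\infty$ it converges, together with all derivatives in $(\beta,\alpha,\vartheta)$, to the map $(\beta,\alpha)\mapsto(\bar\beta,\bar\alpha)$ given by*
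$$\bar\beta+i\bar\alpha=k\,e^{i(\vartheta+\vartheta_*)}\beta^{\gamma-i\kappa}. \tag{10}$$

This is the limiting form of Shilnikov's return map, although (1) has no saddle-focus.

*Proof.* Let $(\beta,\alpha,\vartheta)$ range over a compact *complex* neighborhood of the given set, with $\operatorname{Re}\beta>0$. The maps constructed below are holomorphic. By Cauchy's estimates, it suffices to prove uniform convergence.

Put $\varepsilon=c_n(0)$ and $L=\log^2\varepsilon$, so that $1/c=1/\varepsilon+O(1)$. Write $O_*(\varepsilon^j)$ for $O(\varepsilon^jL^N)$ with some fixed $N$. Call a quantity *negligible* if it is $O(\varepsilon^j)$ for every $j$. In particular, $e^{-bL}$ is negligible for each $b>0$.

*Step 1: passage near the line.* The standard Airy asymptotics [13] and (6) give, for $\tau=\pm L+O(1)$,
$$\mathbf B(w_0+c\tau)=(\lambda+\tfrac12)^{-1/2}e^{\lambda\tau}\left[(1,\lambda)+O_*(\varepsilon)\right], \tag{11}$$
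$$(\mathbf B\pm i\mathbf A)(-m+c\tau)=\Omega^{-1/2}e^{-\tau/2}e^{\pm i(\vartheta+\pi/4-\Omega\tau)}\left[(1,-\tfrac12\mp i\Omega)+O_*(\varepsilon)\right]. \tag{12}$$
Also, $\mathbf A(w_0+c\tau)$ is exponentially small in $1/\varepsilon$.

For real $w\in[-m,w_0]$, set
$$D(w)=\exp\frac{2(w+\frac14)_+^{3/2}}{3\varepsilon},\qquad M(w)=D(w)\,e^{-(w+m)/2\varepsilon}.$$
The same asymptotics and the Airy Wronskian give
$$|\mathbf B|\le C\varepsilon^{-1/6}M,\qquad |\mathbf A|\le C\varepsilon^{-1/6}M/D^2,\qquad |\det(\mathbf B,\mathbf A)|\asymp M^2/D^2 .$$
Since $D$ is nondecreasing, the propagator $\Pi$ of (8) satisfies
$$\|\Pi(w_2,w_1)\|\le C\varepsilon^{-1/3}M(w_2)/M(w_1),\qquad w_1\le w_2 .$$

The function $\log M$ is convex, and by (6) it vanishes at $-m$ and $w_0$. Its slopes at these points are $-1/(2\varepsilon)$ and $\lambda/\varepsilon$. Hence $M\le e^{-L/4}$ on the interval $\mathcal I=[-m+\varepsilon L,\ w_0-\varepsilon L]$.

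While $|y|<\varepsilon/2$, we may use $w$ as the independent variable in (2). The equation for $d\mathbf u/dw$ then differs from that in (8) by $O(\varepsilon^{-2}|\mathbf u|^2)$. Variation of constants gives, for $w_1\le w_2$ in $\mathcal I$,
$$\frac{|\mathbf u(w_2)-\Pi(w_2,w_1)\mathbf u(w_1)|}{M(w_2)}\le C\varepsilon^{-7/3}e^{-L/4}\sup_{[w_1,w_2]}\frac{|\mathbf u|^2}{M^2}.$$
If $|\mathbf u(w_1)|\le\varepsilon^{-1}M(w_1)$, a continuation argument shows that the solution exists up to $w_2$ and that
$$\mathbf u(w_2)=\Pi(w_2,w_1)\mathbf u(w_1)+(\text{negligible})\cdot M(w_2). \tag{13}$$
This remains true when either endpoint is moved by a complex amount $O(\varepsilon)$, because $\Pi$ is bounded over such a segment.

Starting from $\Sigma$, define the bounded quantity
$$s=-\lambda^{-1}\log\left(\beta/\sqrt{\lambda+\tfrac12}\right).$$
By (11) and (13), the solution reaches a point with
$$w=w_0+c(s-L),\qquad \mathbf u=e^{-\lambda L}\left[(1,\lambda)+O_*(\varepsilon)\right]. \tag{14}$$
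We assign the time $t=-L$ to this point.

*Step 2: shadowing the pulse.* Let $\rho(t)=e^{\lambda t}$ for $t\le0$, and $\rho(t)=e^{-t/2}$ for $t\ge0$. Define
$$d=\left(w-ct-W,\ \frac{y-Y}{\rho},\ \frac{z-Z}{\rho}\right).$$
For $|t|\le L$, system (2) becomes
$$\dot d=\mathcal A(t)d+ct\,\frac Y\rho\,e_3+O(|d|^2+\varepsilon L|d|), \tag{15}$$
where
$$\mathcal A=\begin{pmatrix}0&-\rho&0\\0&-\dot\rho/\rho&1\\Y/\rho&W-2qY&-1-\dot\rho/\rho\end{pmatrix}.$$
By (14), $d_1(-L)$ equals $cs$ up to a negligible error, and $d_2(-L),d_3(-L)=O_*(\varepsilon)$.

Delete the entry $-\rho$ from $\mathcal A$, and replace $W-2qY$ by its limit on each half-line. This changes $\mathcal A$ by $O(\rho)$. In the modified linear system, $d_1$ is constant and drives $(d_2,d_3)$ through the bounded coefficient $Y/\rho$. The lower block has eigenvalues $0,-1-2\lambda$ for $t<0$, and $\pm i\Omega$ for $t>0$. The modified propagator from $\tau$ to $t\ge\tau$ is therefore $O(1+t-\tau)$. Since $\int(1+|t|)^2\rho\,dt<\infty$, Gronwall's inequality shows that the propagator $\Phi$ of $\mathcal A$ satisfies
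$$\|\Phi(t,\tau)\|\le C(1+|t|)(1+|\tau|),\qquad t\ge\tau .$$
Consequently $d=O_*(\varepsilon)$ on $[-L,L]$, and the remainder in (15) contributes only $O_*(\varepsilon^2)$.

*Step 3: the landing point.* We need $d_1(L)$ more accurately. Define the row vector
$$\psi(\tau)=\lim_{t\to\infty}e_1^T\Phi(t,\tau)=e_1^T-\int_\tau^\infty\rho(t)\,e_2^T\Phi(t,\tau)\,dt .$$
Then $|\psi(\tau)|\le C(1+|\tau|)$, and $\psi(\tau)-e_1^T\Phi(L,\tau)$ is negligible for $|\tau|\le L$. For every solution of $\dot d=\mathcal Ad$, the product $\psi(\tau)d(\tau)$ is constant and equals $d_1(+\infty)$. We claim that
$$\psi_2(\tau),\ \psi_3(\tau)=O(e^{-|\tau|/4}),\qquad \psi_1(\tau)=-m'+O(e^{-|\tau|/4})\ \text{ for }\tau\le0. \tag{16}$$
For $\tau\ge0$, the claim follows from the integral formula. For $\tau\le0$, we test $\psi$ against three functions and use $\lambda>\frac13$.

1. The exact solution $(\dot W,\dot Y/\rho,\dot Z/\rho)$ equals $(0,\lambda,\lambda^2)+O(e^{\lambda\tau})$ at time $\tau$. Its first component tends to $0$ at $+\infty$. Hence
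$$\psi_2+\lambda\psi_3=O((1+|\tau|)e^{\lambda\tau}).$$
2. On $[\tau,0]$, the function $e^{-(1+2\lambda)(t-\tau)}(0,1,-1-\lambda)$ solves $\dot d=\mathcal Ad$ up to an error $O(e^{\lambda t}|d|)$. Integrating the derivative of $\psi d$ gives
$$\psi_2-(1+\lambda)\psi_3=O((1+|\tau|)e^{\lambda\tau}).$$
3. The exact solution $(\delta W,\delta Y/\rho,\delta Z/\rho)$ has first component $1+O((1+|\tau|)e^{\lambda\tau})$ and other components $O(1+|\tau|)$. Its first component tends to $-m'$ at $+\infty$. Together with the first two estimates, this gives the estimate for $\psi_1$.

This proves (16). In particular, the real number
$$\nu=\int_{-\infty}^{\infty}\psi_3(t)\,t\,\frac{Y(t)}{\rho(t)}\,dt$$
is finite. Variation of constants in (15) now gives $d_1(L)=c\sigma+O_*(\varepsilon^2)$, where $\sigma=\nu-m's$. Thus, at time $L$,
$$w=-m+c\left(L+\sigma+O_*(\varepsilon)\right),\qquad \mathbf u=(Y,Z)(L)+e^{-L/2}O_*(\varepsilon).$$

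*Step 4: return to $\Sigma$.* Write $\mathbf u=\bar\beta\mathbf B+\bar\alpha\mathbf A$ at this point. Comparing (7) with (12) gives
$$\bar\beta+i\bar\alpha=\Omega^{1/2}R\,e^{i(\vartheta+\pi/4)}e^{(1/2-i\Omega)\sigma}+O_*(\varepsilon).$$
The same formula holds for $\bar\beta-i\bar\alpha$, with $i$ replaced by $-i$ and $R$ by its conjugate. By (13), the solution then reaches $w=-\frac14$, and these coefficients change by a negligible amount. Since $\sigma=2\gamma\log\beta+\text{const}$, we obtain (10).

For real data, this construction follows a real orbit. Near the line, $w$ is increasing. During the pulse, $|\mathbf u|\ge C^{-1}e^{-L/2}$, so the orbit misses $\Sigma$. The return we have constructed is therefore the first one. ∎

### F. Bifurcation analysis

Introduce
$$\theta=\vartheta+\vartheta_*-\kappa\log\beta,\qquad r=\frac{\alpha}{\beta},\qquad \mu=(1-\gamma)(\vartheta+\vartheta_*)-\kappa\log k .$$
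Because $\gamma\ne1$, we may use $\mu$ as the parameter. On $\{\cos\theta>0\}$, the map (10) becomes
$$(\theta,r)\mapsto(\mu+h(\theta),\ \tan\theta),\qquad h(\theta)=\gamma\theta-\kappa\log\cos\theta. \tag{17}$$

*Proof of Theorem 1(a).* On $(-\frac\pi2,\frac\pi2)$ the function $h$ is strictly convex, and both $h$ and $|h'|$ tend to infinity at the endpoints. So for all sufficiently negative $\mu$, this interval contains two disjoint closed intervals that $\mu+h$ maps onto $[-2,2]$ with $|h'|>3$. Fix a compact $\vartheta$-interval of length $2\pi$ on which this holds.

Rescale $r$ so that the second component of (17) is $C^1$-small on the two intervals. The map (17) does not depend on $r$. It stretches two disjoint strips fully across $[-2,2]\times[-1,1]$, expands horizontally, and collapses the vertical direction. Every diffeomorphism sufficiently $C^1$-close to it therefore satisfies the Conley–Moser strip and cone conditions [14] and has a horseshoe.

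By (9), every small $c$ equals $c_n(\vartheta)$ for a large $n$ and some $\vartheta$ in the fixed interval. Proposition 4 completes the proof. ∎

For part (b) we use Berger's extension of the Benedicks–Carleson theorem [15].

**Theorem** (Berger [16], Main Theorem, with $\eta=\frac12$). *There are $a_0>-2$ and $b>0$ with the following property. If $B:\mathbb R^3\to\mathbb R^2$ has $C^2$-norm less than $b$, then*
$$(X_1,X_2)\mapsto(X_1^2+a,0)+B(X_1,X_2,a)$$
*has an ergodic, hyperbolic, physical SRB measure, with a positive Lyapunov exponent, for a set of $a$ filling at least half of $[-2,a_0]$.*

*Proof of Theorem 1(b).* We rescale the second iterate of (17) to the quadratic family, as is done near homoclinic tangencies [17].

Let $\theta_0$ be the critical point of $h$ in $(-\frac\pi2,\frac\pi2)$, and put $A=h''(\theta_0)/2>0$. For each large integer $j$, there is $\theta_1\in(-2\pi j,-2\pi j+\frac\pi2)$ with
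$$\theta_1+h(\theta_1)=\theta_0+h(\theta_0).$$
As $j\to\infty$, we have $\cos\theta_1\to0$ and $\Lambda:=h'(\theta_1)\to\infty$. At the parameter $\mu_1=\theta_1-h(\theta_0)$, the map $\mu_1+h$ exchanges $\theta_0$ and $\theta_1$. Set
$$\theta=\theta_0+\frac{X_1}{A\Lambda},\qquad r=\tan\theta_1+\Lambda X_2,\qquad \mu=\mu_1+\frac{a}{A\Lambda^2},$$
where $X_1,X_2,a$ are complex numbers of modulus at most $5$.

The first iterate has $\theta$-coordinate $\theta_1+\eta$, with
$$\eta=\frac{X_1^2+a}{A\Lambda^2}+O(\Lambda^{-3}).$$
At this distance from $\theta_1$, both $h''$ and $\sec^2$ are $O(\Lambda^2)$. The second iterate is therefore
$$\left(\theta_0+\frac{X_1^2+a}{A\Lambda}+O(\Lambda^{-2}),\ \ \tan\theta_1+O(1)\right).$$
In the coordinates $(X_1,X_2)$, this is $(X_1^2+a,0)+O(\Lambda^{-1})$. By Cauchy's estimates, the error is also $O(\Lambda^{-1})$ in $C^2([-4,4]^3)$.

Fix $j$ large, and then let $n$ be large. By Proposition 4, the second return map of the flow has the form $(X_1^2+a,0)+B_n$, with $B_n$ as small as we wish in $C^2([-4,4]^3)$. Multiply $B_n$ by a fixed cutoff equal to $1$ on $[-3,3]^3$, and apply Berger's theorem.

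The resulting parameters lie in $[-2,1]$ and the measures are supported in $[-3,3]^2$, since otherwise orbits escape to infinity. So these measures are invariant under the true second return map. Their suspensions are ergodic SRB measures of (1) with a positive Lyapunov exponent.

Finally, by (9), $1/c$ is an affine function of $a$ whose slope does not depend on $n$. Increasing $n$ by one translates $1/c$ by $3\pi/\Omega^3$. Thus, for large $1/c$, each successive period contains a set of good values whose measure is bounded below. The corresponding set of values of $c$ has positive lower density at zero. ∎

### G. Five terms are not enough

**Theorem 2.** *Suppose that a polynomial system on $\mathbb R^3$ has degree at most two, at most five terms, and exactly one equilibrium $P$. If $P$ is linearly stable, then every bounded recurrent orbit is stationary or periodic. In particular, every compact invariant set has zero topological entropy.*

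*Proof.* The last assertion follows from the first, by Poincaré recurrence and the variational principle. We begin with two observations.

Call a system *reducible* if one equation involves only its own variable, or two equations involve only their own two variables. The conclusion holds for reducible systems. In the first case, a recurrent orbit lies in an invariant plane, and Poincaré–Bendixson theory applies. In the second case, it projects to a stationary or periodic planar orbit, over which the third coordinate evolves by monotone maps.

Next, a stable $3\times3$ matrix with at most four nonzero entries is of one of two types:

- (i) all three diagonal entries are nonzero;
- (ii) it has exactly four nonzero entries and, after permuting the variables, is block diagonal with blocks of sizes two and one.

Indeed, since the determinant is nonzero, three nonzero entries form a permutation pattern. For a 3-cycle, the trace condition forces the fourth entry onto the diagonal. All principal $2\times2$ minors then vanish, contradicting stability. For a transposition, failure of (ii) leaves a block triangular matrix with a traceless $2\times2$ block, again contradicting stability.

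Let $J$ be the Jacobian at $P$. Every equation has at least one term, since $\det J\neq0$.

*Case 1: there is no constant term.* Then $P=0$. A linear stable system satisfies the conclusion, so assume that there is a quadratic term. Then $J$ is of type (i) or (ii). In type (i), some equation has only its diagonal term. In type (ii), one block is free of the single quadratic term. Either way, the system is reducible.

In the remaining cases there is a constant term, so $P\ne0$. Let $S$ be the set of variables that are nonzero at $P$. Call a term *active* if it is nonzero at $P$, and call an equation active if it contains an active term.

An active equation has at least two active terms, so at most two equations are active. An inactive term contributes to at most one entry of $J$, and that entry lies in a column outside $S$. Since $\det J\ne0$, at least $|S|\geq 1$ equations are active.

*Case 2: two equations are active.* Each of them has exactly two terms, both active, so they involve only variables in $S$. Their rows of $J$ are independent, so $|S|=2$, say $S=\{x,z\}$. The third equation has a single term. If it is the $y$-equation, the system is reducible.

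Otherwise we may assume that it is the $x$-equation. Then $\dot y=f(x,z)$ and $\dot z=g(x,z)$ with binomials $f$ and $g$, and
$$J=\begin{pmatrix}0&\ell&0\\f_x&0&f_z\\g_x&0&g_z\end{pmatrix},\qquad \det(\zeta I-J)=\zeta^3-g_z\zeta^2-\ell f_x\zeta+\ell(f_xg_z-f_zg_x).$$
The Routh–Hurwitz conditions imply $\ell f_xg_z>0$ and $\ell f_zg_x>0$. Hence $f_xf_zg_xg_z>0$.

Suppose that $f$ has monomials $x^iz^j$ and $x^{i'}z^{j'}$. Since $f(P)=0$, the product $xz\,f_xf_z$ at $P$ has the sign of $(i-i')(j-j')$. The same holds for $g$. In degree at most two, this sign is positive only for the pair $\{1,xz\}$. It is zero for every other pair containing $1$.

One of $f$ and $g$ contains a constant, so both must have the monomials $\{1,xz\}$. Both vanish at $P$, so they are proportional. This contradicts $\det J\ne0$.

*Case 3: one equation is active.* Then $|S|=1$, say $S=\{x\}$. The inactive equations vanish on the $x$-axis. On that axis, the active equation is a polynomial of degree at most two with a nonzero constant term. It has exactly one real root, and this root is simple because $\det J\ne0$. So it has degree one.

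There are thus exactly two active terms and at most three inactive ones. Hence $J$ is of type (i) or (ii).

In type (i), the $x$-equation is the active one. The $y$-equation contains $y$ or $xy$, the $z$-equation contains $z$ or $xz$, and there is at most one further term. The system is reducible unless that term lies in the $x$-equation and
$$\dot y=k_1xy,\qquad \dot z=k_2xz .$$
In this last case, every orbit lies in the plane $y=0$, in the plane $z=0$, or on a component of a surface $|z|=C|y|^{k_2/k_1}$ with $y\neq0$. Each of these invariant surfaces is diffeomorphic to a plane, so Poincaré–Bendixson theory applies.

In type (ii), each of the three inactive terms contributes its own entry of $J$. They are therefore among $y,z,xy,xz$. If $x$ forms the block of size one, its equation involves only $x$. Otherwise, the two equations of the other block do not involve the remaining variable. The system is again reducible. ∎

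## III. Conclusion

Among three-dimensional quadratic systems whose only equilibrium is linearly stable, chaos requires at least six terms. It also requires a nonlinear term, since affine systems are not chaotic. System (1) attains both minima. It has horseshoes for all small $c$, and hidden strange attractors for a set of $c$ of positive lower density at zero.

The range of $q$ is explicit, but the proof gives neither a numerical threshold for $c$ nor an explicit element of $E$. It does not establish a strange attractor at the parameter values simulated by Wang and Chen. Theorem 2 assumes linear stability, so five-term systems with a stable nonhyperbolic equilibrium remain outside its scope.
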